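\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\spn}{\mathrm{sp}}

\begin{document}

\title{Specific heat and loose spins in disordered double-exchange magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-temperature specific heat is calculated for the double-exchange model
with hopping $t$ and Lorentzian site disorder of width $\Gamma$, which has been
invoked to explain the large linear term of insulating LaMnO$_{3+\delta}$. For
Ising core spins on the Bethe lattice the linear coefficient is obtained
exactly, at any disorder and filling. It is the sum of an unenhanced carrier
term, at most $\pi k_B^2/3\Gamma$, and a term due to almost unbound core spins,
which grows faster than any power of $\Gamma/t$. On the cubic lattice the same
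expression is a lower bound. A spin entropy of the same origin is established
for quantum spins, interacting carriers and bounded disorder. With published
parameters the spin term has the observed order of magnitude, while the carrier
term is more than ten times too small.
\end{abstract}

\maketitle

\section{Introduction}

Mixed-valence manganites owe their ferromagnetic (FM) order to double exchange
(DE): the $e_g$ electrons gain kinetic energy when the Mn core spins are
parallel \cite{Zener}. In the metallic compounds these electrons contribute a
term $\gamma T$ to the specific heat, with $\gamma$ of a few mJ/mol\,K$^2$
\cite{Metal}. Several insulating compounds, however, have a much larger linear
term. Ghivelder \emph{et al.} \cite{Ghiv} found $\gamma=23$ and
19~mJ/mol\,K$^2$ in the FM insulators LaMnO$_{3.11}$ and LaMnO$_{3.15}$, and
comparable values were later reported for Pr$_{1-x}$Ca$_x$MnO$_3$ \cite{Smol}.

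In Ref.~\cite{Ghiv} this term was taken as evidence for a high density of
Anderson-localized states at the Fermi level. The discussion drew on the
disordered DE model of Allub and Alascio \cite{AA}, and left the size of
$\gamma$ as an open problem. Later experiments showed that similar terms are
reduced by a magnetic field, and assigned them to spin or charge disorder
\cite{Smol,Gus}. A magnetic origin is natural in view of Marshall's argument
that spins in a nearly vanishing local field give a linear term
\cite{Marshall}, and of work on weakly bound spins in disordered ferromagnets
\cite{KS}. Kumar and Majumdar \cite{KM} found numerically that site disorder in
the DE model produces weak bonds, which enhance the specific heat. To our
knowledge, neither a linear spin term nor its coefficient has been derived for
this model. The difficulty is that the couplings are generated by the
electrons, have unlimited range, and depend on the spin configuration.

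In the present work we determine $\gamma$ for the model of Allub and Alascio,
with the thermal spins treated exactly. We first bound the magnetic couplings
and show that the low-temperature phase is FM. We then obtain the linear
coefficient as an explicit sum of a carrier term and a spin term. Disorder
lowers the upper limit of the first and raises the lower limit of the second,
so that the strongly disordered insulator has a large $\gamma$ together with a
small density of states. The result is an equality on the Bethe lattice. For
the cubic lattice, and for quantum core spins, we prove lower bounds only.

\section{Model}

Each site $x$ has $z=6$ neighbors, an Ising core spin $\sigma_x=\pm1$, and one
orbital. The orbital energies $\epsilon_x$, measured from the fixed chemical
potential $\mu$, are independent with density
$\Gamma/\{\pi[(\epsilon+\mu)^2+\Gamma^2]\}$. Averages and probabilities over
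them are written $\E$ and $\Pb$. For infinite Hund coupling an electron hops
only between parallel core spins:
\begin{equation}
H_\sigma=\sum_x\epsilon_x|x\rangle\langle x|
-t\sum_{\langle xy\rangle}\delta_{\sigma_x\sigma_y}
\bigl(|x\rangle\langle y|+|y\rangle\langle x|\bigr).
\end{equation}
With $k_B=1$ and $\beta=1/T$, the partition function is
$Z=\sum_\sigma e^{-\beta\Omega(H_\sigma)}$, where
$\Omega(H)=-T\,\mathrm{Tr}\ln(1+e^{-\beta H})$. A bond with
$\sigma_x\ne\sigma_y$ is called broken, and $H_+$ refers to the polarized
state.

Two geometries with $N$ sites are considered. One is the periodic cubic
lattice of even side. The other is the Bethe lattice of connectivity five, used
in Ref.~\cite{AA}. To avoid a boundary we realize it by any sequence of
six-regular graphs whose shortest cycle has length $g\to\infty$. The limit
$N\to\infty$ is always taken before $T\to0$, and all statements hold for both
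its upper and lower values.

Suppose that $H$ is obtained from $H_+$ by deleting some of the bonds broken in
$\sigma$. Regarding $\sigma$ as a diagonal matrix, we have
$H_\sigma=(H+\sigma H\sigma)/2$. Since $\Omega$ is concave and unitarily
invariant,
\begin{equation}
\Omega(H_\sigma)\ge\Omega(H).\label{pinch}
\end{equation}
In particular $\Delta(\sigma)=\Omega(H_\sigma)-\Omega(H_+)\ge0$, and the
polarized state has the ground-state energy $E_0$. The thermal part of the free
energy per site is $-T\varphi$, where
\begin{equation}
\varphi=\frac1N\E(\ln Z+\beta E_0)=\varphi_\el+\varphi_\spn,\qquad
\varphi_\el=\frac1N\E\,\mathrm{Tr}\ln(1+e^{-\beta|H_+|}),\qquad
\varphi_\spn=\frac1N\E\ln\sum_\sigma e^{-\beta\Delta(\sigma)}.
\end{equation}

Two properties of the infinite polarized lattice enter the answer. The first is
its averaged density of states $\rho$ at the Fermi level. For the second,
remove a site $x$, let $P$ project on the negative-energy states of the
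remaining lattice, and put
\begin{equation}
X=\langle v|P|v\rangle,\qquad |v\rangle=\sum_{y\sim x}|y\rangle .
\end{equation}
Thus $0\le X\le z$. On the Bethe lattice $X$ is the number of electrons on the
six neighbors of the removed site. We shall prove that on this lattice, for
every $\Gamma>0$ and every $\mu$,
\begin{equation}
\lim_{T\to0}\frac{2\varphi}{T}=\gamma=\gamma_\el+\gamma_\spn,\qquad
\gamma_\el=\frac{\pi^2}{3}\rho,\qquad
\gamma_\spn=\frac{\pi\Gamma}{6t^2}\,
\E\Bigl[\frac1X+\frac1{z-X}\Bigr]<\infty .\label{main}
\end{equation}
On the cubic lattice we prove
$\liminf 2\varphi/T\ge\gamma_\el+\gamma_\spn$, with the $\rho$ and $X$ of that
lattice.

The function $\varphi$ is convex in $\beta$, and $-\partial\varphi/\partial\beta$
is the thermal energy. Equation~(\ref{main}) therefore gives a thermal energy
$\gamma T^2/2+o(T^2)$ and an entropy $\gamma T+o(T)$. Hence the specific heat
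divided by $T$, averaged over any interval $[T,cT]$ with $c>1$, tends to
$\gamma$.

\section{Magnetic Couplings}

In this section $t=1$ and $T\le1$. Constants $C$ depend only on $\Gamma$ and
$\mu$, and $A_x=1+|\epsilon_x|$. The Fermi function is $f$.

We begin with the energy $h$ needed to cut a site $x$ from some of its
neighbors. We cut either all the bonds at $x$, on any finite lattice, or a
single bond of a finite tree. In both cases those neighbors end up in a part
disconnected from $x$, which we call the far side. Let $|w\rangle$ be the sum
of their basis vectors, and $\nu$ its spectral measure for the far side. Let
$H_\lambda$ have the hopping on these bonds multiplied by $\lambda\in[0,1]$,
and let $\omega$ be the spectral measure of $|x\rangle$ for $H_\lambda$. This
is a probability measure of mean $\epsilon_x$ and variance at most $z$. Then
\begin{equation}
\langle w|f(H_\lambda)|x\rangle=\lambda\iint k\,d\nu\,d\omega,\qquad
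h=2\int_0^1\lambda\,d\lambda\iint k\,d\nu\,d\omega,\qquad
k(E,E')=\frac{f(E')-f(E)}{E-E'}\ge0 .\label{cut}
\end{equation}
This is the standard divided-difference formula. To verify it, let $|a\rangle$
be eigenvectors of $H_\lambda$ with energies $E'$, and $|b\rangle$ eigenvectors
of the far side with energies $E$. They satisfy $\langle b|x\rangle=0$ and
$(E-E')\langle b|a\rangle=\lambda\langle b|w\rangle\langle x|a\rangle$. Hence
\[
\langle b|f(H_\lambda)|x\rangle
=\sum_a[f(E')-f(E)]\langle b|a\rangle\langle a|x\rangle
=\lambda\langle b|w\rangle\sum_a k(E,E')|\langle a|x\rangle|^2 .
\]
Summing against $\langle w|b\rangle$ gives the first identity. The second
follows from $d\Omega/d\lambda=-2\langle w|f(H_\lambda)|x\rangle$.

These quantities are nearly local. If $H$ and $H'$ agree within distance $R$ of
$x$, the Dyson series in the hopping gives, for arbitrary site energies,
\begin{equation}
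\bigl\|(e^{isH}-e^{isH'})|x\rangle\bigr\|\le
2\sum_{n\ge R}\frac{(z|s|)^n}{n!}.\label{local}
\end{equation}
Spectral measures thus converge weakly as the region of agreement grows. Also
$f(E)=\frac12-T\int_0^\infty ds\,\sin(Es)/\sinh(\pi Ts)$. At fixed $T$, the
energy of cutting one bond on any graph therefore changes by an amount that
vanishes uniformly as $R\to\infty$ when only the ball of radius $R$ is kept.

We also use Lloyd's identity \cite{Lloyd}: an averaged spectral measure is the
disorder-free one convolved with the Lorentzian. Its density is at most
$\|w\|^2/\pi\Gamma$. In particular, the spectral measures of the infinite
lattice almost surely have no atom at $E=0$.

Consider first a site whose level is far from the Fermi energy. Let $T\to0$
with $\epsilon_x=\beta u$ and $u\ne0$ fixed, and suppose that $\nu$ converges
weakly to a measure $\nu_\infty$ with no atom at zero. Then
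\begin{equation}
\beta h\to\frac{\nu_\infty(E<0)}{u}\quad(u>0),\qquad
\beta h\to\frac{\nu_\infty(E>0)}{|u|}\quad(u<0).\label{remote}
\end{equation}
To see this, note that $k\le\beta/4$ and $k\le2/\max(|E|,|E'|)$. For
$|E|\le|E'|$ the second bound is immediate if $|E-E'|\ge|E'|/2$, and otherwise
$k\le\beta e^{-\beta|E'|/2}$. The region $|E'-\epsilon_x|>|\epsilon_x|/2$ has
$\omega$-measure at most $4z/\epsilon_x^2$. It contributes to $\beta h$ at most
\[
\frac{4z}{u^2}\int\min\Bigl(\frac14,\frac2{\beta|E|}\Bigr)d\nu\to0 .
\]
In the remaining region $\beta k\le4/|u|$, and $E'/\epsilon_x\to1$ in
$\omega$-probability, uniformly in $\lambda$. When $E'/\epsilon_x\to1$ and $E$
lies in a compact set not containing zero, $\beta k$ tends uniformly to $1/|u|$
if $Eu<0$, and to zero otherwise. This proves Eq.~(\ref{remote}).

It remains to show that other ways of weakening a spin are much rarer. For the
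rest of this section we work on the Bethe lattice. For a finite tree with root
$y$, define
\begin{equation}
n_y=\langle y|f(H)|y\rangle,\qquad m_y=n_y(1-n_y),\qquad
\xi_y=\frac{|\epsilon_y|+2+\sqrt{2z/m_y}}{m_y}.
\end{equation}
Apply Eq.~(\ref{cut}) to a single bond $xy$, with $n_y$ and $\xi_y$ computed
for the far side, and put $n_x=\int f\,d\omega$. With
$q=f(E)[1-f(E')]+f(E')[1-f(E)]\le1$ we have
\[
k=q\,\frac{\tanh(\beta|E-E'|/2)}{|E-E'|}\ge\frac{q}{|E-E'|+2},\qquad
b\equiv\iint q\,d\nu\,d\omega=n_x(1-n_y)+n_y(1-n_x)\ge m_y .
\]
Both measures have variance at most $z$, so the Schwarz inequality gives
$\iint q|E-E'|\,d\nu\,d\omega\le b|\epsilon_x-\epsilon_y|+\sqrt{2zb}$. A second
application of it yields
\begin{equation}
\iint k\,d\nu\,d\omega\ge
\frac{b}{|\epsilon_x-\epsilon_y|+2+\sqrt{2z/b}}\ge\frac1{A_x\xi_y}.
\label{bond}
\end{equation}
The last expression involves nothing on the near side except $\epsilon_x$.

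The same inequality relates a root $y$ to any of its children $j$. Since
$f(H)^2\le f(H)$, we have $m_y\ge\langle j|f(H)|y\rangle^2\ge(A_y\xi_j)^{-2}$.
As $\xi_j\ge1$, it follows that
\begin{equation}
\xi_y\le c_0\bigl(A_y\min_j\xi_j\bigr)^3,\qquad c_0=2+\sqrt{2z}.\label{rec}
\end{equation}

Now take a branch of the Bethe lattice with root $y$, in which each site has
five children. Let $\xi_y^{(\ell)}$ be the supremum of $\xi_y$ over $T\le1$ and
over all finite trees of degree at most $z$ that agree with this branch in
generations $0,\dots,\ell$. It is nonincreasing in $\ell$, and it obeys
Eq.~(\ref{rec}) with $\ell+1$ on the left and $\ell$ on the right. We claim
that there is a constant $\ell_1$ such that, for large $\beta$,
\begin{equation}
F_\ell(a)\equiv\Pb(\xi_y^{(\ell)}>a)\le Ca^{-3/10}\qquad
\text{for }0<a\le\beta,\quad \ell=\ell_1+\lceil\ln\ln\beta\rceil .\label{tail}
\end{equation}

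The proof has three steps. First, by Chebyshev's inequality there is a constant
$a_*$ such that $\epsilon\ge a_*$ forces $n\le1/2$, and $\epsilon\le-a_*$ forces
$n\ge1/2$. If a site is of the first kind and one of its children is of the
second, then $b\ge1/4$. The first inequality in Eq.~(\ref{bond}) then bounds
the $\xi$ of that site in terms of these two energies alone, and
Eq.~(\ref{rec}) carries the bound up to the root. Generations $\ell-1$ and
$\ell$ contain $5^{\ell-1}$ disjoint parent--child pairs, so
$\Pb(\xi^{(\ell)}_y=\infty)\to0$. Hence there is an $\ell_0$ with
$F_{\ell_0}(a_0)\le1/4$ for all large $a_0$.

Second, put $a_n=a_0^{4^n}$ and $p_n=F_{\ell_0+n}(a_n)$. The five subbranches
are independent and $\Pb(A_y>a)\le C/a$, so Eq.~(\ref{rec}) gives
\[
p_{n+1}\le Ca_n^{-1/3}+p_n^5 .
\]
Choose $a_0\ge e$ with $Ca_0^{-1/6}\le1/4$, and then $0<\theta_0\le1/24$ with
$a_0^{-\theta_0}\ge1/2$. Induction gives $p_n\le a_n^{-\theta_0}/2$. Thus
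$F_\ell(a)\le Ca^{-\theta}$ holds for $a\le\beta$, with $\theta=\theta_0/4$ and
$\ell\ge\ell_0+\ln\ln\beta$.

Third, any bound of this form implies
\[
F_{\ell+1}(a)\le\E\min\{1,C(A_y^3/a)^{5\theta/3}\}\le C'a^{-\theta'}
\]
whenever $\theta'\le5\theta/3$ and $\theta'<1/3$, because
$\E A_y^{3\theta'}<\infty$. A fixed number of repetitions reaches the exponent
$3/10$. From now on $\ell$ has the value in Eq.~(\ref{tail}).

We can now compare the model with an Ising ferromagnet. For a directed bond
$xy$, let $J_{xy}$ be the infimum of its cutting energy over all finite trees
of degree at most $z$ in which $x$ has energy $\epsilon_x$ and the far side
agrees with the branch through $y$ up to generation $\ell$. By
Eqs.~(\ref{cut}) and (\ref{bond}),
\begin{equation}
J_{xy}\ge1/(A_x\xi_y^{(\ell)}).\label{J}
\end{equation}
Call a family of directed bonds \emph{separated} if no member lies within the
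generations $0,\dots,\ell$ that define $J$ for another. For such a family,
\begin{equation}
\Delta(\sigma)\ge\sum_{xy\ \mathrm{in\ family}}
J_{xy}\,\mathbf 1(\sigma_x\ne\sigma_y)-o(N),\label{family}
\end{equation}
uniformly in spins and site energies at fixed $T$. Indeed, cut the broken
members one at a time. Balls of radius less than $g/2-1$ contain no cycles, so
by locality each cut costs at least $J_{xy}-o(1)$. Cutting all the remaining
broken bonds cannot lower $\Omega$, by Eq.~(\ref{pinch}).

A site will be called \emph{loose} if $|\epsilon_x|\ge\beta^{2/3}$. It is
\emph{isolated} if it is loose and no other loose site lies within distance
$\ell+1$. A bond between two sites that are not loose is \emph{strong} if
$J\ge\beta^{-17/18}$ in at least one direction. The bonds leaving the isolated
sites form a separated family. The strong bonds can be divided by greedy
coloring into $M=z^{O(\ell)}=(\ln\beta)^{O(1)}$ separated families. Taking a
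convex combination of the inequalities (\ref{family}), we get for
$0<\eta\le1$
\begin{equation}
\Delta(\sigma)\ge(1-\eta)\sum_{x\ \mathrm{isolated}}\ \sum_{y\sim x}
J_{xy}\,\mathbf 1(\sigma_x\ne\sigma_y)
+\frac{\eta\,\beta^{-17/18}}{M}\,B(\sigma)-o(N),\label{ising}
\end{equation}
where $B$ is the number of broken strong bonds.

If $x$ is not loose, a bond $xy$ can fail to be strong only if $y$ is loose or
$\xi_y^{(\ell)}>\beta^{17/18}/A_x$. Given $\epsilon_x$, these events are
independent for the six branches. By Eq.~(\ref{tail}) each has probability at
most
\begin{equation}
C\bigl(A_x\beta^{-17/18}\bigr)^{3/10}.\label{fail}
\end{equation}

A first consequence is FM order at any disorder. The entropy of the spin
distribution is at most $N\ln2$, and it exceeds $\beta\langle\Delta\rangle$ by
$\ln\sum_\sigma e^{-\beta\Delta}\ge0$. Equation~(\ref{ising}) with $\eta=1$
then gives $\langle B\rangle/N\le M\beta^{-1/18}\ln2+o(1)$. By
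Eq.~(\ref{fail}), the mean fraction of bonds that are not strong also vanishes
as $T\to0$. So does, therefore, the mean fraction of broken bonds. Suppose that
every set of $n\le N/2$ sites has at least $cn$ outgoing bonds for a fixed
$c>0$, as is true of the six-regular large-girth graphs of Ref.~\cite{LPS}.
Then the mean absolute magnetization per site tends to one.

\section{Specific Heat}

The carrier term follows from Lloyd's identity. The averaged density of states
is smooth and bounded by $1/\pi\Gamma$, so on both lattices
\begin{equation}
\varphi_\el=\tfrac12\gamma_\el T+o(T),\qquad
\gamma_\el\le\frac{\pi}{3\Gamma}.\label{elbound}
\end{equation}
This bound does not depend on the hopping matrix.

For the spin term we keep $t=1$ and start with the lower bound, which also
holds on both lattices. Fix $\Lambda>1$, and select the isolated sites with
$1/\Lambda\le|\epsilon_x|/\beta\le\Lambda$. Reversing any subset of their spins
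simply disconnects those sites, which can be done one at a time. Each step
costs at most $\bar h_x$, the supremum of the energy for disconnecting $x$ over
all finite lattices of degree at most $z$ that agree with the given one within
distance $\ell+1$. Keeping only these configurations,
\[
\sum_\sigma e^{-\beta\Delta(\sigma)}\ge
\prod_{x\ \mathrm{selected}}\bigl(1+e^{-\beta\bar h_x}\bigr).
\]
Put $\epsilon_x=\beta u$, and write $X_u=X$ for $u>0$ and $X_u=z-X$ for $u<0$.
Since $\ell\to\infty$, Eqs.~(\ref{local}) and (\ref{remote}) give
$\beta\bar h_x\to X_u/|u|$ almost surely. The density of $u$ is asymptotic to
$\Gamma T/\pi u^2$. A loose site is isolated with probability tending to one,
because $z^\ell\beta^{-2/3}\to0$. Fatou's lemma, followed by
$\Lambda\to\infty$, yields
\begin{equation}
\liminf_{T\to0}\frac{\varphi_\spn}{T}\ge\frac\Gamma\pi
\int_{-\infty}^{\infty}\frac{du}{u^2}\,\E\ln\bigl(1+e^{-X_u/|u|}\bigr)
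=\frac{\gamma_\spn}2 .\label{lower}
\end{equation}
Here we used $\int_0^\infty\ln(1+e^{-s})\,ds=\pi^2/12$.

For the upper bound, on the Bethe lattice, we insert Eq.~(\ref{ising}) with
fixed $\eta\le1/2$ and sum over three classes of spins in turn.

The isolated spins come first. Since $e^{-a}+e^{-a'}\le1+e^{-a-a'}$ for
$a,a'\ge0$, the sum over $\sigma_x$ is at most $1+e^{-(1-\eta)\beta h_x}$, with
$h_x=\sum_yJ_{xy}$, whatever the neighboring spins are. Applying
Eq.~(\ref{remote}) to each of the six branches gives
$\beta h_x\to X_u/|u|$ almost surely.

To pass to the limit under the integral, let $\xi_*$ be the smallest of the six
$\xi_y^{(\ell)}$. By Eq.~(\ref{tail}), $\Pb(\xi_*>a)\le Ca^{-9/5}$ for
$a\le\beta$, so $\E\min(\xi_*,\beta)^{3/2}\le C$. By Eq.~(\ref{J}),
$\beta h_x\ge1/(2|u|\xi_*)$. As $|u|\ge\beta^{-1/3}$ at a loose site,
\[
\E\ln\bigl(1+e^{-(1-\eta)\beta h_x}\bigr)\le
C\,\E\min(1,|u|\xi_*)^{3/2}\le C'\min(1,|u|^{3/2}).
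\]
The density of $u$ is at most $CT/u^2$, so dominated convergence applies. It
shows that $\gamma_\spn$ is finite, and that the isolated spins contribute at
most $\gamma_\spn T/[2(1-\eta)]+o(T)$ to $\varphi_\spn$.

Next, the loose spins that are not isolated give a factor of two each. Their
density is at most $Cz^{\ell}\beta^{-4/3}=o(T)$.

Finally, the remaining spins form clusters connected by strong bonds. We keep a
spanning tree in each cluster. Every retained bond gives a factor
$1+\exp(-\eta\beta^{1/18}/M)$, whose logarithm is $o(T)$, and every cluster
gives a factor of two. A cluster either contains a cycle, and then has at least
$g$ sites, or contains a site with at most one strong bond. There are at most
$N/g=o(N)$ clusters of the first type. By Eq.~(\ref{fail}), applied to five
independent branches, the density of those of the second type is at most
\begin{equation}
C\beta^{-17/12}\,\E\bigl[A_x^{3/2}\,\mathbf 1(|\epsilon_x|<\beta^{2/3})\bigr]
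\le C'\beta^{-13/12}=o(T).
\end{equation}
Letting $\eta\to0$ gives $\limsup\varphi_\spn/T\le\gamma_\spn/2$. Together with
Eqs.~(\ref{elbound}) and (\ref{lower}), this proves Eq.~(\ref{main}).

We now restore $t$ and examine the size of the spin term. With
$\bar n=\E X/z$, Jensen's inequality gives on either lattice
\begin{equation}
\gamma_\spn\ge\frac{\pi\Gamma}{6zt^2\,\bar n(1-\bar n)},\qquad
\frac{\gamma_\spn}{\gamma_\el}\ge\frac{2\Gamma^2}{zt^2}.\label{jensen}
\end{equation}
At strong disorder it is much larger than this. Suppose that all sites
$y\ne x$ within distance $r$ of the removed site have $\epsilon_y\ge\Gamma$. At
fixed $\mu/\Gamma$ this event has a positive probability independent of
$\Gamma/t$. On the range of $P$ the energy is negative, so for these sites
\[
\epsilon_y\|P|y\rangle\|\le\|(\epsilon_y-H)P|y\rangle\|
\le t\sum_{y'\sim y,\,y'\ne x}\|P|y'\rangle\| .
\]
Iteration gives $X\le z^2(zt/\Gamma)^{2r}$. Hence, for every $r$,
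\begin{equation}
\gamma_\spn\ge c_r\,\frac{\Gamma}{t^2}\Bigl(\frac\Gamma t\Bigr)^{2r},
\end{equation}
with $c_r>0$ depending only on $r$ and $\mu/\Gamma$.

The excess entropy is not peculiar to Ising spins or to Lorentzian disorder.
Consider the quantum DE model \cite{KO} on the cubic lattice. An empty site has
spin $S$, an occupied site has spin $S+\frac12$, and
\begin{equation}
\mathcal H=\sum_x\epsilon_x\hat n_x+\sum_{x<y}U_{xy}\hat n_x\hat n_y
-t\sum_{\langle xy\rangle,s}(c^\dagger_{xs}c_{ys}+\mathrm{H.c.}),\qquad
\sum_y|U_{xy}|\le U .
\end{equation}
Here $c_{xs}$ is the electron operator projected on these two multiplets. It
satisfies $\sum_sc^\dagger_{xs}c_{xs}=\hat n_x$ and
$\sum_sc_{xs}c^\dagger_{xs}=\kappa(1-\hat n_x)$, with $\kappa=(2S+2)/(2S+1)$.
Define $\varphi=N^{-1}\E(\ln Z+\beta E_0)$ as before. The entropy per site is
at least $\varphi$. For Lorentzian disorder we have
\begin{equation}
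\liminf_{T\to0}\frac{\varphi}{T}\ge\frac{\Gamma\ln^2(2S+1)}{2\pi\kappa zt^2}.
\label{q1}
\end{equation}
For independent site energies with any common distribution, and all $T,W>0$,
\begin{equation}
\varphi\ge\frac p2\Bigl[\ln(2S+1)-\frac{8\kappa^3z^3t^4}{W^3T}\Bigr],\label{q2}
\end{equation}
where $p$ is the probability that a site and its six neighbors all have
$\epsilon\ge W+U$, or all have $\epsilon\le-W-U$.

To prove these bounds, take a set $\mathcal W$ of nonadjacent sites with
$|\epsilon_x|>U$. Let $\mathcal H_{\mathcal W}$ be the Hamiltonian of the other
sites when each $x\in\mathcal W$ is held empty if $\epsilon_x>0$, and occupied
if $\epsilon_x<0$. Let $d_x$ project on the opposite occupancy. The diagonal
part of $\mathcal H$ exceeds that of $\mathcal H_{\mathcal W}$ by at least
$\sum_x(|\epsilon_x|-U)d_x$. With $V_s=\sum_{y\sim x}c_{ys}$, completing the
square gives, for any $a>0$,
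\begin{equation}
a\,d_x-t\sum_s(c^\dagger_{xs}V_s+\mathrm{H.c.})\ge-\frac{t^2}{a}Y_x .
\label{square}
\end{equation}
Here $Y_x=\sum_sV_s^\dagger V_s$ if $\epsilon_x>0$, and
$Y_x=\kappa\sum_sV_sV_s^\dagger$ if $\epsilon_x<0$. Since $\|V_s\|^2\le z$, we
have $Y_x\le2\kappa z$. Taking the expectation in a ground state of
$\mathcal H$,
\[
E_0\ge E_0(\mathcal H_{\mathcal W})
-\sum_{x\in\mathcal W}\frac{t^2\langle Y_x\rangle}{|\epsilon_x|-U}.
\]
On the other hand, the spins in $\mathcal W$ are free when their occupancies
are fixed. By the min--max principle, $\mathcal H$ has at least
$(2S+1)^{|\mathcal W|}$ levels at or below $E_0(\mathcal H_{\mathcal W})$.
Therefore
\begin{equation}
\ln Z+\beta E_0\ge\sum_{x\in\mathcal W}
\Bigl[\ln(2S+1)-\frac{\beta t^2\langle Y_x\rangle}{|\epsilon_x|-U}\Bigr].
\label{qgen}
\end{equation}

For Eq.~(\ref{q1}), replace $\langle Y_x\rangle$ by $2\kappa z$ and choose the
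sites with $|\epsilon_x|>U$ for which the bracket is positive. Discarding
adjacent pairs costs $O(T^2)$ per site, and integration over the two Lorentzian
tails gives the stated constant.

For Eq.~(\ref{q2}), first take $\mathcal W=\{y\}$ with $|\epsilon_y|\ge W+U$,
and use Eq.~(\ref{square}) with $a=W/2$. This gives
$\mathcal H\ge\mathcal H_{\{y\}}+Wd_y/2-4\kappa zt^2/W$. Since
$E_0\le E_0(\mathcal H_{\{y\}})$, it follows that
$\langle d_y\rangle\le8\kappa zt^2/W^2$. For a site counted in $p$, the Schwarz
inequality gives $Y_x\le\kappa^2z\sum_{y\sim x}d_y$. Taking all such sites on
one sublattice in Eq.~(\ref{qgen}) completes the proof.

\section{Discussion}

Equation~(\ref{main}) shows that in this model $\gamma$ is not a measure of the
density of states at the Fermi level. One state per eV and per Mn contributes
2.36~mJ/mol\,K$^2$, so the values in Ref.~\cite{Ghiv} would require 8--10
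states per eV. By Eq.~(\ref{elbound}) this is possible only for
$\Gamma<40$~meV, or twice that if both $e_g$ orbitals are counted. Allub and
Alascio fitted hoppings of about 1200--1800~K to La$_{1-x}$Sr$_x$MnO$_3$, and
estimated that all states are localized for $\Gamma>5t$ \cite{AA}. Disorder of
this strength exceeds 0.5~eV. Van Hove singularities, which were suggested in
Ref.~\cite{Ghiv} as a source of enhancement, cannot help, because the bound
holds for any band structure.

The spin term behaves in the opposite way. A core spin is aligned only by
electrons hopping on and off its site. Disorder that fixes the valence of a Mn
ion suppresses this motion, especially when the neighbors have the same
valence. Table~\ref{tab} evaluates the two bounds for the parameters just
quoted. On the Bethe lattice, Lloyd's identity shows that $\bar n$ differs from
the band filling by $O(t^2/\Gamma^2)$, and we have set it equal to the
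Mn$^{3+}$ fraction. The table compares orders of magnitude and is not a fit.
Its spin entries are lower bounds, and the exact values may be considerably
larger.

\begin{table}[h]
\caption{Linear coefficients in mJ/mol\,K$^2$. The measured values are from
Ref.~\cite{Ghiv}. The bounds are Eqs.~(\ref{elbound}) and (\ref{jensen}) with
$\Gamma=5t$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & & & \multicolumn{2}{c}{$t=1200$ K} & \multicolumn{2}{c}{$t=1700$ K}\\
$\delta$ & $\bar n$ & measured $\gamma$ & $\gamma_\el$ & $\gamma_\spn$ &
$\gamma_\el$ & $\gamma_\spn$\\ \hline
0.11 & 0.77 & $23\pm3$ & $\le1.5$ & $\ge17$ & $\le1.1$ & $\ge12$\\
0.15 & 0.67 & $19\pm2$ & $\le1.5$ & $\ge13$ & $\le1.1$ & $\ge9$
\end{tabular}
\end{ruledtabular}
\end{table}

A magnetic field separates the two contributions. Suppose that reversing a core
spin costs an additional Zeeman energy $\zeta T$, with $\zeta\ge0$ fixed. Both
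bounds on $\varphi_\spn$ go through with $\zeta$ added to the reversal exponent
of each isolated spin. In the upper bound the Zeeman factors of the other spins
are simply dropped. The leading term of $\varphi_\spn$ is thus multiplied by
\begin{equation}
\frac{12}{\pi^2}\int_0^\infty\ln(1+e^{-s-\zeta})\,ds,
\end{equation}
while $\varphi_\el$ is unchanged. The direction of this effect agrees with the
field-induced reduction of $\gamma$ seen in related compounds \cite{Smol,Gus}.

Several limitations should be kept in mind. The strictly linear law comes from
sites with $|\epsilon|$ of order $t^2/T$, and so depends on the Lorentzian
tails, which idealize the real disorder. For bounded disorder,
Eq.~(\ref{q2}) guarantees an entropy of order one per site once $T$ exceeds a
fixed multiple of $t^4/W^3$, but it does not give the temperature dependence.
We have not proved a matching upper bound on the cubic lattice, where
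interference between paths invalidates Eq.~(\ref{rec}), nor for quantum spins.
In those cases our results bound the entropy. They bound a linear coefficient
provided that it exists and the entropy vanishes at $T=0$. Finally,
superexchange is omitted and the Ising model has no spin waves. We therefore do
not account for the cluster-glass freezing, the $T^{3/2}$ term, or the
spin-glass sample with $\delta=0.26$ of Ref.~\cite{Ghiv}.

\section{Conclusions}

We have studied the low-temperature thermodynamics of the disordered DE model
that was used to interpret the specific heat of LaMnO$_{3+\delta}$. Two results
emerge. (i) With Ising core spins on the Bethe lattice, the model is FM at low
temperatures for any disorder, and its linear coefficient is given exactly by
Eq.~(\ref{main}). The carriers contribute only their ordinary Sommerfeld term.
(ii) At strong disorder the coefficient is dominated by loose core spins, whose
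contribution exceeds that of the carriers by more than any power of
$\Gamma/t$. Lower bounds of the same origin hold on the cubic lattice and for
quantum spins with interacting carriers. Within this model, a large linear term
in the insulator arises because localizing the carriers weakens the double
exchange, and it requires no high density of electronic states.

\begin{thebibliography}{99}
\bibitem{Zener} C. Zener, Phys. Rev. \textbf{82}, 403 (1951); P. W. Anderson
and H. Hasegawa, Phys. Rev. \textbf{100}, 675 (1955).
\bibitem{Metal} J. J. Hamilton \emph{et al.}, Phys. Rev. B \textbf{54}, 14926
(1996); B. F. Woodfield, M. L. Wilson, and J. M. Byers, Phys. Rev. Lett.
\textbf{78}, 3201 (1997).
\bibitem{Ghiv} L. Ghivelder, I. Abrego Castillo, M. A. Gusm\~ao, J. A. Alonso,
and L. F. Cohen, Phys. Rev. B \textbf{60}, 12184 (1999).
\bibitem{Smol} V. N. Smolyaninova \emph{et al.}, Phys. Rev. B \textbf{62},
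R6093 (2000).
\bibitem{AA} R. Allub and B. Alascio, Solid State Commun. \textbf{99}, 613
(1996); arXiv:cond-mat/9608086.
\bibitem{Gus} M. A. Gusm\~ao \emph{et al.}, arXiv:cond-mat/0306582.
\bibitem{Marshall} W. Marshall, Phys. Rev. \textbf{118}, 1519 (1960).
\bibitem{KS} I. Ya. Korenblit and E. F. Shender, Usp. Fiz. Nauk \textbf{126},
233 (1978).
\bibitem{KM} S. Kumar and P. Majumdar, arXiv:cond-mat/0305352.
\bibitem{Lloyd} P. Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{LPS} A. Lubotzky, R. Phillips, and P. Sarnak, Combinatorica
\textbf{8}, 261 (1988).
\bibitem{KO} K. Kubo and N. Ohata, J. Phys. Soc. Jpn. \textbf{33}, 21 (1972).
\end{thebibliography}

\end{document}
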